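# A short proof of $L^1$ well-posedness for steady supersonic Euler flow past a Lipschitz wedge

Claude

*Autonomous unpublished manuscript*

**Abstract.** A supersonic stream that meets a sharp enough wedge forms an attached shock, which need not be weak. Chen and Li proved that this flow is well posed in $L^1$ when the incoming flow and the slope of the wedge have small total variation. We give a short, self-contained proof of their theorem, including existence, convergence of front tracking, and uniqueness among viscosity solutions. In Roe's variables the difference of two solutions satisfies the Euler equations linearized at their midpoint. We estimate this difference only where both solutions lie on the same side of their strong shocks. The dissipation at the shocks then controls the distance between them.

## 1. Introduction

For a strictly hyperbolic system $U_t+F(U)_x=0$ with genuinely nonlinear or linearly degenerate fields, global entropy solutions of small total variation go back to Glimm [G]. They can also be built by front tracking [B2, BJ]. Their Lipschitz dependence on the data follows from the functional of Liu–Yang [LY] and Bressan–Liu–Yang [BLY], or from the averaged-matrix method of Hu–LeFloch [HL]. Bressan [B1] characterized them by local integral estimates. Lewicka–Trivisa [LT] extended the stability theory to large shocks.

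We study the steady Euler equations of a polytropic gas with $\gamma>1$:
$$W(U)_x+H(U)_y=0,\tag{1.1}$$
$$W=(\rho u,\ \rho u^2+p,\ \rho uv,\ \rho uB),\qquad H=(\rho v,\ \rho uv,\ \rho v^2+p,\ \rho vB).$$
Here $B=\frac12(u^2+v^2)+\frac{c^2}{\gamma-1}$ and $c^2=\gamma p/\rho$. The gas fills $\Omega=\{x>0,\ y<g(x)\}$, where $g$ is Lipschitz, $g'\in BV$ is taken right-continuous, and $g(0)=g'(0)=0$. With $w=v/u$, we prescribe
$$U(0,y)=\bar U(y),\qquad w=g'\ \text{ on the wall } y=g(x).\tag{1.2}$$

The vertex angle is below the critical one. This means that for $g=0$ there is a background flow with constant states $U_-$ below and $U_+$ above a compressive shock $y=s_0x$, where
$$s_0<0,\qquad v_+=0,\qquad u_+>c_+ .$$
No restriction is placed on the strength of this shock.

For uniform incoming flow, Chen–Zhang–Zhu [CZZ] constructed global solutions. Chen and Li [CL] allowed incoming flows of small variation and proved the following.

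- A global entropy solution exists (Theorem 3.1 below).
- Front tracking converges to a uniformly $L^1$-Lipschitz semigroup (Theorem 6.1).
- This semigroup is unique, and its trajectories are exactly the viscosity solutions (Theorems 7.1 and 7.2).

Their proof imports the interaction estimates of [CZZ] and the weak-wave estimates of [BLY]. Following [LT], it joins two solutions by Hugoniot curves everywhere, including the strip between the two strong shocks, where a large wave and further weights are needed. Later work on related problems [CK, CPZ] also uses modified Lyapunov functionals for solutions with a strong wave.

Three changes shorten the argument.

1. **No wave decomposition is made between the strong shocks.** Each shock is a strictly dissipative boundary, and the dissipation bounds the difference of the shock slopes. The strip contributes only its width times the small strength of the waves that cross it.
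2. **No Hugoniot curves are used to compare solutions.** The fluxes are quadratic in Roe's parameter vector [R], so we just expand the difference in eigenvectors at the midpoint. The weak-wave estimate becomes a check of signs, the wall condition becomes linear, and the double eigenvalue causes no trouble.
3. **One Glimm functional suffices.** Weighted by generation, it bounds both the total variation and the error of the scheme.

Several ingredients are borrowed. The weights in Section 4 are essentially those of [BLY]. Expansion in the eigenvectors of an averaged matrix is due to [HL], and was applied to gas dynamics in [GL, L]. The strip estimate is of the type of Colombo–Guerra [CG, Proposition 2.3]. Generation orders are standard [B2, BJ]; for their use with repeated reflections compare [AC]. Inequality (2.5) is the reflection condition of [CZZ, CL], which we prove directly. Section 7 follows Bressan's method [B1]. No estimate from these papers is assumed: we use only textbook gas dynamics [CF] and basic properties of $BV$ functions.

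The statements of [CL] need two adjustments to be literally meaningful. Since the wall depends on $x$, the semigroup has two parameters, and Riemann solutions at the wall refer to its tangent line. Since a total variation ball need not be invariant, we use invariant domains lying between two such balls. We treat the full Euler system, and not the reduced models mentioned in the closing remark of [CL].

Section 2 describes the waves, and Section 3 constructs solutions. Sections 4 and 5 prove stability. Sections 6 and 7 deduce the semigroup and its uniqueness. Constants $C$, $c_0>0$ and those in $O(\cdot)$ depend only on the background flow.

## 2. The Euler system and its waves

We use the state vector
$$U=\sqrt\rho\,(1,u,v,B).$$
Near $U_\pm$ this is a smooth change of variables, so it alters $L^1$ distances and variations only by bounded factors. Since $p=\frac{\gamma-1}{\gamma}\big(\rho B-\frac12\rho(u^2+v^2)\big)$, the functions $p,W,H$ are quadratic forms in $U$.

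**Definition 2.1.** An *entropy solution* is a weak solution $U\in BV_{\rm loc}$ of (1.1) that satisfies (1.2) in the sense of traces, and satisfies $(\rho uS)_x+(\rho vS)_y\ge0$ in distributions up to the wall. Here $S$ is the specific entropy.

For $u>c$ the matrix $DW$ is invertible, and $A=DW^{-1}DH$ has eigenvalues
$$\lambda_{1,3}=\frac{uv\mp c\sqrt{u^2+v^2-c^2}}{u^2-c^2},\qquad \lambda_2=w\ \text{ (double)}.$$
Fields 1 and 3 are genuinely nonlinear. We orient their eigenvectors by $\nabla\lambda_j\cdot r_j>0$. Let $r_2$ be a $4\times2$ matrix whose columns span the middle eigenspace, so that coefficients of $r_2$ lie in $\mathbb R^2$. Then $\nabla p\cdot r_2=\nabla w\cdot r_2=0$. At $U_+$,
$$\lambda_3=-\lambda_1=\lambda:=\frac{c}{\sqrt{u^2-c^2}},\qquad \nabla p\cdot r_j=\rho u^2\lambda_j\,\nabla w\cdot r_j\ne0\quad(j=1,3).\tag{2.1}$$

**Lemma 2.1.** *For nearby states $U,\tilde U$, put $\hat U=\frac12(U+\tilde U)$ and write $\tilde U-U=\sum_ir_i(\hat U)q_i$. For every $s$,*
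$$(H-sW)(\tilde U)-(H-sW)(U)=DW(\hat U)\sum_i r_i(\hat U)\big(\lambda_i(\hat U)-s\big)q_i.\tag{2.2}$$
*Moreover, $w(\hat U)$ is an average of $w(U)$ and $w(\tilde U)$ with positive weights, and*
$$w(\tilde U)-w(U)=f\sum_{j=1,3}(\nabla w\cdot r_j)(\hat U)\,q_j\tag{2.3}$$
*with a factor $f$ close to $1$.*

*Proof.* The increment of a quadratic map equals its derivative at the midpoint applied to $\tilde U-U$. This gives (2.2). The rest follows from $w=U_3/U_2$, with $f=\hat U_2^2/(U_2\tilde U_2)$. ∎

Define the wave curves $U^+=\Psi_k(\sigma)U^-$ by the midpoint rule
$$U^+-U^-=r_k\big(\tfrac12(U^-+U^+)\big)\,\sigma,\tag{2.4}$$
except that for $k=1,3$ and $\sigma>0$ we follow the flow of $r_k$ for time $\sigma$. Superscripts $-$ and $+$ always mean below and above.

By (2.2), a jump (2.4) satisfies the Rankine–Hugoniot condition with slope $\lambda_k(\frac12(U^-+U^+))$. It is a contact discontinuity if $k=2$, and an admissible shock if $k=1,3$ and $\sigma<0$. The flow of $r_k$ gives the rarefactions. It differs from the midpoint rule by $O(\sigma^3)$, so $\Psi_k$ is $C^2$.

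### 2.1. The strong shock

Let $G(U,s)$ be the state behind the shock of slope $s$ with upstream state $U$. It is smooth near $(U_-,s_0)$ by the formulas below. Write $\partial_sG(U_-,s_0)=\sum_ir_i(U_+)b_i$, and put $\beta_j=b_j\,\nabla w\cdot r_j(U_+)$ for $j=1,3$.

**Lemma 2.2.** *We have $u_->c_-$, $\ -\lambda<s_0<\lambda_1(U_-)$, and*
$$(\lambda+|s_0|)\,|\beta_3|<(\lambda-|s_0|)\,|\beta_1|.\tag{2.5}$$

*Proof.* Put $s=-\tan\phi$ and $\mu=\frac{\gamma-1}{\gamma+1}$. Let $T$ be the velocity along $(\cos\phi,-\sin\phi)$. Let $N_-$ and $N$ be the upstream and downstream velocities along $(\sin\phi,\cos\phi)$. The oblique shock relations [CF] are
$$\rho N=\rho_-N_-,\qquad p=(1-\mu)\rho_-N_-^2-\mu p_-,$$
$$NN_-=\mu N_-^2+(1-\mu)c_-^2=\mu N^2+(1-\mu)c^2.$$
For a compressive shock, $N_->c_-$, $\ N<c$, $\ N<N_-$ and $c_-<c$. Hence $u_->u_+>c_+>c_-$. The inequality $N_->c_-$ says that $s_0<\lambda_1(U_-)$.

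At the background, $N=u\sin\phi$ and $T=u\cos\phi$, so
$$0<u^2-c^2<T^2,\qquad t:=\frac{|s_0|}{\lambda}=\frac{N}{\lambda T}<1.$$
Put $m=c_-^2/N_-^2<1$, and differentiate in $\phi$ with $U_-$ fixed. We have $N_-'=T$, $\ T'=-N_-$ and $N'=(\mu-(1-\mu)m)T$. Therefore
$$u^2w'=N'T+NN_--u^2=-(1-\mu)(u^2-c^2+mT^2),\qquad p'=2(1-\mu)\rho NT.$$
By (2.1),
$$k:=\frac{\beta_1+\beta_3}{\beta_1-\beta_3}=-\frac{\rho u^2\lambda w'}{p'}=\lambda\,\frac{u^2-c^2+mT^2}{2NT}.$$
Since $|\beta_3/\beta_1|=|k-1|/(k+1)$, inequality (2.5) is equivalent to $t<k<1/t$. Now
$$kt=\frac{u^2-c^2+mT^2}{2T^2}<1,\qquad \frac kt>\frac{(1+m)c^2}{2N^2}.$$
With $\ell=\mu(1-m)$, the shock relations give $c^2/N^2=(1+\ell)/(m+\ell)$. Finally,
$$(1+m)(1+\ell)-2(m+\ell)=(1-m)(1-\ell)>0,$$
so $k>t$. ∎

We now fix the lengths of the eigenvectors near $U_+$. Take $|r_1(U_+)|=\frac12$. Make $|\nabla w\cdot r_3|$ slightly smaller than $|\nabla w\cdot r_1|$. Then make $r_2$ long, so that $b_2$ is small. By (2.5) we obtain, at $U_+$,
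$$|\nabla w\cdot r_3|<|\nabla w\cdot r_1|,\qquad |b_2|+|b_3|<|b_1|,\qquad \sum_i(\lambda_i-s_0)|b_i|<0.\tag{2.6}$$

### 2.2. Riemann problems and interactions

The implicit function theorem solves four Riemann problems near the background, with $C^2$ dependence on the data.

- A small jump is resolved by $\Psi_3\Psi_2\Psi_1$.
- A jump close to $(U_-,U_+)$ is resolved by $\Psi_3\Psi_2G$, because $b_1\ne0$.
- A state near $U_+$ is turned parallel to the wall by a 1-wave, because $\nabla w\cdot r_1\neq0$.
- At the vertex, a state near $U_-$ is turned parallel to the wall by a strong shock, because $\partial_s(w\circ G)=\beta_1+\beta_3\ne0$.

**Lemma 2.3.** *There is $\zeta\in(\frac34,1)$ such that the following hold near the background.*

(a) *When weak waves $\sigma,\sigma'$ collide, the outgoing amplitude of each family is the sum of the incoming amplitudes of that family, up to $O(|\sigma||\sigma'|)$.*

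(b) *A 3-wave $\sigma$ reflects from the wall as a 1-wave of strength at most $\zeta|\sigma|$.*

(c) *A weak wave $\sigma$ hitting the strong shock produces weak waves of total strength at most $C|\sigma|$. For a 1-wave from above, the bound is $\zeta|\sigma|$.*

*Proof.* In (a), the discrepancy is $C^2$ and vanishes when $\sigma=0$ or $\sigma'=0$. At the background, the linearized outgoing amplitudes are $\sigma\,(\nabla w\cdot r_3)/(\nabla w\cdot r_1)$ in (b), and $-\sigma b_i/b_1$, $i=2,3$, for a 1-wave from above in (c). Use (2.6) and $C^1$ dependence. ∎

## 3. Front tracking and existence of entropy solutions

### 3.1. Approximate solutions

Fix $\Lambda$ with $|\lambda_i|\le\Lambda-2$ near $U_\pm$. The small constant $\eta>0$ will be fixed in Section 5. We assume $TV(g')\le\eta$.

**Definition 3.1.** Let $0<\varepsilon\le\eta$. An *$\varepsilon$-solution* on $[\tau,X]$ is a piecewise constant function on $\Omega\cap\{\tau\le x\le X\}$, equal to $U_-$ for large $-y$. It jumps along finitely many Lipschitz graphs (*fronts*), which meet each other and the wall only at their end points (*nodes*). We require the following.

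(a) A chain of fronts $y=\chi(x)$, the *strong shock*, has $|U-U_-|\le\eta$ below it and $|U-U_+|\le\eta$ above it. Along it,
$$|U^+-G(U^-,s)|\le\varepsilon,\qquad |\chi'-s|\le\varepsilon$$
for some $s=s(x)$ with $|s-s_0|\le\eta$.

(b) All other fronts are called *weak*, and are of two types.

- A *$k$-front*, $k=1,2,3$, has $U^+=\Psi_k(\sigma)U^-$, strength $|\sigma|$, and slope within $\varepsilon$ of $\lambda_k(\frac12(U^-+U^+))$. Rarefaction fronts have $\sigma\le\varepsilon$.
- An *error front* (family 4) has strength $|\sigma|=|U^+-U^-|$ and slope within $\varepsilon$ of $\Lambda-1$. At each $x$ these have total strength at most $\varepsilon$.

(c) On the wall, $|w-g'|\le\varepsilon$.

(d) The imbalances of all nodes with $\tau\le x<X$ add up to at most $\eta$. Here the *class* of a weak front is its family together with its side of the strong shock. The *imbalance* of a node is the sum over classes of $|\text{outgoing strength}-\text{incoming strength}|$.

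These are the usual properties of a front tracking scheme with a decreasing Glimm functional. Approximations built for a polygonal wall $g_\varepsilon$, as in [CL], take this form after the shear $y\mapsto y+g-g_\varepsilon$.

By (d), the total weak strength at $x$ is at most the imbalance accumulated up to $x$. So it is at most $\eta$, and the restriction of an $\varepsilon$-solution to a subinterval is again an $\varepsilon$-solution.

**Lemma 3.1.** *Suppose the slopes of one class are all larger, or all smaller, than those of a given Lipschitz graph, by a positive margin. Then the fronts of this class that reach the graph have total strength at most $2\eta$.*

*Proof.* Say they arrive from below. The strength of the class below the graph is initially at most $\eta$. It gains at most $\eta$ at nodes, loses the strength of every arriving front, and stays nonnegative. ∎

### 3.2. The algorithm

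Let $U^\chi(y)$ equal $U_-$ for $y<\chi$ and $U_+$ for $y>\chi$. Let $\mathbb D_x(\delta)$ be the set of functions $V$ on $(-\infty,g(x))$ such that
$$V-U^\chi\in L^1,\qquad TV(V-U^\chi)\le\delta\qquad\text{for some }\chi\le g(x).$$
Incoming flows correspond to $x=\chi=0$. The set $\mathbb D_x(\delta)$ is closed for the $L^1$ distance, and sampling shows that step functions are dense in it. We extend profiles by zero above the wall.

Start from a step function $V\in\mathbb D_\tau(\delta)$. Choose a large integer $n_*$. Choose finitely many points $\tau=x_0<x_1<\cdots$ that cut $[\tau,\infty)$ into half-open intervals on which $g'$ oscillates by at most $\varepsilon/2$.

Solve the Riemann problems at $x=\tau$, including the one at the wall. At each later $x_j$, emit from the wall a 1-wave that changes $w$ by $g'(x_j)-g'(x_{j-1})$. All these waves have *generation* $0$. Newly created rarefactions are always cut into fronts of strength at most $\varepsilon/2$.

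Fronts are straight, with the slopes specified in Definition 3.1. As usual, we perturb slopes by at most $\varepsilon|\sigma|$ (by $\varepsilon$ for the strong shock). Each collision then involves just two fronts, or one front and the wall away from the $x_j$. At a collision, let $n$ be one plus the largest generation of the incoming weak fronts.

- **If $n<n_*$,** solve the Riemann problem. When two weak fronts collide, the outgoing wave of an incoming family is kept as a single front, and inherits the least incoming generation of that family. All other weak waves are new and have generation $n$. At the wall, a contact disappears, and a 3-front is reflected so that the wall value of $w$ is unchanged.
- **If $n\ge n_*$,** create no new $k$-front. When two weak fronts collide, the $k$-fronts continue with their amplitudes, added if the families agree, and inherit generations as before. A strong shock absorbs the incoming front, keeps its $s$, and has upper state $G(U^-,s)$. In both cases one error front of generation $n_*$ is placed on top to restore the upper state. At the wall, the incoming front disappears.

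### 3.3. The Glimm functional

Fix $\theta>1$ with $\theta\zeta<1$, and a large constant $K$. Give a weak front of generation $n$ the *weight* $a=\theta^n|\sigma|$ above the strong shock, and $a=K\theta^n|\sigma|$ below it. Two weak fronts *approach* if the family of the lower one is at least that of the upper one, unless they are rarefactions of the same family. With $x_j$ the last partition point not exceeding $x$, put
$$\mathcal V=\sum a+K\,TV\big(g';(x_j,\infty)\big),\qquad Q=\sum_{\text{approaching}}aa',\qquad \mathcal F=\mathcal V+K_1Q.$$

**Proposition 3.1.** *There are $K,K_1$ and $\delta_1=\delta_1(\eta)>0$ with the following property. Let $TV(g')\le\delta\le\delta_1$, and let $n_*=n_*(\varepsilon)$ be large. Then the algorithm produces an $\varepsilon$-solution on $[\tau,\infty)$, and $\mathcal F$ is nonincreasing.*

*Proof.* **Decrease of $\mathcal F$.** Adjacent rarefaction fronts of one family diverge, so colliding weak fronts approach. Let their weights be $a,a'$, and use Lemma 2.3(a) with $\theta^{1+\max(n,n')}\le\theta\,\theta^n\theta^{n'}$. The weight of each family, counting shocks and rarefactions separately, grows by at most $Caa'$. The same holds when an error front crosses a $k$-front, since $\Psi_k(\sigma)$ has Lipschitz constant $1+O(|\sigma|)$, and when two error fronts merge. Thus
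$$\Delta\mathcal V\le Caa',\qquad \Delta Q\le-aa'+C\mathcal Vaa'.$$

At any other event, one term $a$ of $\mathcal V$ is replaced by fronts of total weight at most $\theta\zeta a$. For fronts arriving from below the strong shock, and at the $x_j$, this holds because $K$ is large. Otherwise it follows from Lemma 2.3(b),(c), or from $|r_1(U_+)|=\frac12$ when an error front is produced. Thus
$$\Delta\mathcal V\le-(1-\theta\zeta)a,\qquad\Delta Q\le\mathcal Va.$$
For $K_1$ large and $\mathcal V$ small, $\mathcal F$ drops by at least $c_0aa'$ in the first case and $c_0a$ in the second. Initially $\mathcal F\le C\delta$. Hence $\mathcal V$ stays $O(\delta)$, as does the sum of $aa'$ or $a$ over all events.

These estimates remain applicable at each step. The lower states are within $O(\delta)$ of $U_-$, and the upper states are within $O(\delta)$ of $G(U_-,s)$. The wall value of $w$ differs from $g'(x_j)$ by at most $C$ times the strength absorbed there, so it is $O(\delta)$. Since $\partial_s(w\circ G)\neq0$, we get $s=s_0+O(\delta)$.

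**Finitely many fronts.** Regard a front and its heirs as one line. At a merger, the line of larger generation ends (either one in a tie). An error line continues through the strong shock. Two lines meet at most once, and each line reaches the strong shock or the wall at most once each. A line of generation $n\ge1$ is born at an event whose weak lines all have smaller generation. By induction on $n\le n_*$, there are finitely many lines and events.

**The remaining conditions.** The gains in strength at all nodes, including the initial ones, total $O(\delta)$. The losses cannot exceed the gains. This proves (d).

The error fronts at any $x$ have total weight $O(\delta)$, hence strength $O(\delta\theta^{-n_*})$. The same holds for all fronts, other than contacts, that are ever absorbed at the wall without reflection. For large $n_*$ this gives (c) and the bound on error fronts.

Finally, follow a rarefaction front from its birth. A shock of its own family only weakens it. A front $\sigma'$ of another family multiplies its strength by at most $1+C|\sigma'|$. Lemma 3.1, whose proof used only (d), bounds its strength by $\frac\varepsilon2e^{C\eta}\le\varepsilon$. ∎

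**Theorem 3.1.** *If $\sup|\bar U-U_-|+TV(\bar U)+TV(g')\le\delta_1$, then (1.1)–(1.2) has a global entropy solution whose variation in $y$ is uniformly bounded.*

*Proof.* Approximate $\bar U$ in $L^1_{\rm loc}$ by step functions in $\mathbb D_0(\delta_1)$. The resulting $\varepsilon$-solutions have bounded variation in $y$ and are uniformly Lipschitz in $x$ for the $L^1$ distance. By Helly's theorem a subsequence converges in $L^1_{\rm loc}$.

In any $\varepsilon$-solution, the Rankine–Hugoniot and entropy conditions fail by $O(\varepsilon|\sigma|)$ on a $k$-front, by $O(|\sigma|)$ on an error front, and by $O(\varepsilon)$ on the strong shock. These errors sum to $O(\varepsilon)$. The fluxes of mass and entropy through the wall are also $O(\varepsilon)$. By the divergence theorem, any limit is a weak solution, satisfies the entropy inequality up to the wall, and has zero mass flux through it. The last property is the wall condition in (1.2). ∎

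## 4. A Lyapunov functional

Let $U,\tilde U$ be $\varepsilon$-solutions on $[\tau,X]$. Put $\chi_*=\min(\chi,\tilde\chi)$ and $\chi^*=\max(\chi,\tilde\chi)$. Outside the strip $\chi_*\le y\le\chi^*$, define $\hat U$ and $q_i$ as in Lemma 2.1, and set
$$E=\sum_i\omega_i|q_i|,\qquad F=\sum_i\omega_i\lambda_i(\hat U)|q_i|,\qquad \omega_i=1+\kappa\big(A_i(x,y)+I(x)\big).$$
Here $I(x)$ is the total imbalance of the nodes of both solutions with abscissa in $(x,X)$. The quantity $A_i(x,y)$ is the total strength at $x$ of the following fronts:

- the $k$-fronts of either solution that lie below $y$ with $i<k\le3$, or above $y$ with $k<i$;
- if $i\ne2$ and $q_i>0$, the $i$-fronts of $\tilde U$ below $y$ and those of $U$ above $y$;
- if $i\ne2$ and $q_i<0$, the $i$-fronts of $U$ below $y$ and those of $\tilde U$ above $y$.

We assume $\kappa\eta\le1$, so $1\le\omega_i\le1+4\kappa\eta\le5$. With positive constants $K_2,c_1$ to be chosen, define
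$$\Phi(x)=K_2\int_{-\infty}^{\chi_*}E\,dy+c_1(\chi^*-\chi_*)+\int_{\chi^*}^{g}E\,dy.$$
Inside the strip, $|U-\tilde U|$ is bounded above and bounded away from zero. So $\Phi$ is comparable to $\|U(x)-\tilde U(x)\|_{L^1}$.

At the abscissa of a node, $A_i$ grows by at most the amount that $I$ loses. Hence $\Phi$ has no upward jumps. Between these abscissae it is Lipschitz.

Write $[\,\cdot\,]$ for the value above a front minus the value below it.

**Lemma 4.1.** *Fix $\kappa$ large, and let $\eta$ be small. At a weak front of slope $\dot y$ outside the strip, $[F-\dot yE]\le C\varepsilon|\sigma|$ for a $k$-front, and $[F-\dot yE]\le C|\sigma|$ for an error front.*

*Proof.* The constants in this proof do not depend on $\kappa$. By symmetry, let the front belong to $\tilde U$. With the sums over fronts held fixed, $E$ and $F$ are Lipschitz in the states. Also $\kappa|q_i|\le C$. Hence $[E]$ and $[F]$ are $O(|\sigma|)$, which settles error fronts.

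For a $k$-front, the same observation lets us assume, at a cost $O(\varepsilon|\sigma|)$, that (2.4) holds and that $\dot y=\lambda_k(\frac12(\tilde U^-+\tilde U^+))$. The Rankine–Hugoniot condition is then exact. Put
$$\nu_i=\lambda_i(\hat U)-\dot y,\qquad m_i=\nu_iq_i,\qquad M=\sum_i|m_i^-|,\qquad J_i=\big[\omega_i\nu_i|q_i|\big].$$
The left side of (2.2), with $s=\dot y$, does not jump. The invertible matrix $DW\,(r_1,r_2,r_3)$ at $\hat U$ jumps by $O(|\sigma|)$. Therefore
$$|m_i^+-m_i^-|\le C|\sigma|M.\tag{4.1}$$
In particular, whenever $\nu_i$ keeps its sign,
$$J_i=(\operatorname{sgn}\nu_i)\,[\omega_i]\,|m_i^-|+O(|\sigma|M).\tag{4.2}$$

We claim that, for each $i$,
$$J_i\le-\kappa|\sigma||m_i^-|+C|\sigma|M+C\varepsilon|\sigma|.\tag{4.3}$$
Summing over $i$ and taking $\kappa\ge3C$ then proves the lemma.

If $i\neq2$ and $m_i^-m_i^+\le0$, then (4.1) gives $|m_i^\pm|\le C|\sigma|M$, and (4.3) follows. So for $i\ne2$ we may assume that $\nu_i,q_i$ are nonzero, and that both or neither change sign.

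*Case 1: $i\ne k$.* Here $\nu_i$ has the sign of $i-k$, and $[\omega_i]=-\kappa|\sigma|\operatorname{sgn}\nu_i$. So (4.2) gives (4.3). Note also that $|\nu_i|\ge c_0$, whence $|q_i^-|\le CM$ for every $i\ne k$.

*Case 2: $i=k=2$.* The weight does not jump, and $\dot y=w(\tilde U^\pm)$. By Lemma 2.1, both $\nu_2^\pm$ have the sign of $w(U)-\dot y$, and
$$|\nu_2^-|\le C(|q_1^-|+|q_3^-|)\le CM.$$
Thus $\kappa|m_2^-|\le C\kappa\eta M\le CM$, and (4.2) gives (4.3).

*Case 3: $i=k\ne2$, and neither sign changes.* Now $[\omega_k]=\kappa|\sigma|\operatorname{sgn}q_k$. If $\nu_kq_k<0$, then (4.2) gives (4.3). Suppose that $\nu_kq_k>0$. The mean value theorem and genuine nonlinearity give
$$\nu_k^+=\lambda_k\Big(\frac{U+\tilde U^+}2\Big)-\lambda_k\Big(\frac{\tilde U^-+\tilde U^+}2\Big)=-\alpha q_k^-+O(M),\qquad\alpha\ge c_0.$$
Since $\nu_k^+$ and $q_k^-$ have the same sign, $|q_k^-|\le CM$. As $|\nu_k|\le C\eta$, we again have $\kappa|m_k^-|\le CM$, and (4.2) gives (4.3).

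*Case 4: $i=k\ne2$, and both signs change.* For a shock, $\nu_k^+<\nu_k^-$ by genuine nonlinearity. So $\nu_k^+<0<\nu_k^-$, and $J_k\le-|m_k^-|\le-\kappa|\sigma||m_k^-|$. For a rarefaction, the changes of sign force $\nu_k^\pm,q_k^\pm=O(\sigma)$. So $|m_k^\pm|\le C\sigma^2\le C\varepsilon|\sigma|$. Both bounds give (4.3). ∎

From now on $\kappa$ is fixed, so $\omega_i=1+O(\eta)$.

## 5. The $L^1$ stability estimate

**Proposition 5.1.** *If $\eta$ is small enough, there is $L$, independent of $\tau$, $X$ and $\varepsilon$, such that any two $\varepsilon$-solutions satisfy*
$$\|U(X)-\tilde U(X)\|_{L^1}\le L\|U(\tau)-\tilde U(\tau)\|_{L^1}+L\varepsilon(X-\tau).\tag{5.1}$$

*Proof.* Let $(y_1(x),y_2(x))$ be either interval of integration in $\Phi$. The jumps of $F$ telescope, so for almost every $x$,
$$\frac d{dx}\int_{y_1}^{y_2}E\,dy=\sum_{\rm fronts}[F-\dot yE]+(F-y_1'E)(y_1+)-(F-y_2'E)(y_2-).$$
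There is no term at $-\infty$. Fronts of $U$ and $\tilde U$ that coincide have the same slope almost everywhere, and we cross them one after the other. By Lemma 4.1, the sum is at most $C\varepsilon$. Three boundary terms remain.

*The wall.* By Lemma 2.1, condition (c) and (2.6),
$$|\lambda_2(\hat U)-g'|\le\varepsilon,\qquad |q_1|\le(1-c_0)|q_3|+C\varepsilon.$$
Since $\lambda_{1,3}(\hat U)-g'=\mp\lambda+O(\eta)$, we get $F-g'E\ge-C\varepsilon$.

*The lower edge of the strip.* Put $z=(\tilde U-U)(x,\chi_*-)$. Every upstream eigenvalue exceeds $s_0$, and $\chi_*'=s_0+O(\eta)$. So $F-\chi_*'E\ge c_0|z|$.

*The upper edge of the strip.* Let $e(x)$ be the total strength of the weak fronts of both solutions in the strip. The traces of each solution on its own strong shock differ by $O(e)$ from its values at the two edges. Subtracting the two shock conditions in (a) therefore gives, at $\chi^*+$,
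$$q_i=(\tilde s-s)\big(b_i+O(\eta)\big)+O(|z|+e+\varepsilon).$$
By the last inequality in (2.6),
$$F-(\chi^*)'E\le-c_0|\tilde s-s|+C(|z|+e+\varepsilon).$$

We also have $(\chi^*-\chi_*)'\le|\tilde s-s|+2\varepsilon$. Choose $c_1=c_0$, and take $K_2$ large enough to cancel the term $C|z|$. Then
$$\Phi'\le C(e+\varepsilon).\tag{5.2}$$

Let $d=\max_{[\tau,X]}|\chi-\tilde\chi|$. A weak front of $U$ in the strip satisfies $|y-\chi|\le d$. It crosses the graphs $y=\chi+t$, $|t|\le d$, at relative speed at least $c_0$, in a direction fixed by its class. Apply Lemma 3.1 to each graph and integrate in $t$. Doing the same for $\tilde U$ gives
$$\int_\tau^Xe\,dx\le C\eta d\le C\eta\sup\Phi.$$
Hence (5.2) yields
$$\sup\Phi\le\Phi(\tau+)+C\eta\sup\Phi+C\varepsilon(X-\tau).$$
Fix $\eta$ so that $C\eta\le\frac12$. This proves (5.1). ∎

The derivation of (5.2) is pointwise in $x$. So $\varepsilon$ may depend on $x$, with $\int\varepsilon\,dx$ in (5.1). This covers polygonal walls whose slopes converge only in $L^1_{\rm loc}$.

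## 6. The semigroup

Let $TV(g')\le\delta$. For a step function $V\in\mathbb D_x(\eta)$, let $\mathcal F_x(V)$ be the initial value of $\mathcal F$ when the algorithm starts from $V$ at $x$. It does not depend on $\varepsilon$. As in Proposition 3.1, $\mathcal F_x(V)+\delta$ is comparable to $TV(V-U^\chi)+\delta$.

Let $\mathcal D_x$ be the $L^1$ closure of $\{V:\mathcal F_x(V)<C_1\delta\}$. For suitable constants $C_1$ and $C_0$,
$$\mathbb D_x(\delta)\subset\mathcal D_x\subset\mathbb D_x(C_0\delta).$$
We take $\delta\le\delta_1/C_0$.

For a step function $V$ at $x=\tau$ and small $h>0$, let $R_hV$ be obtained by piecing together its Riemann solutions at $x=\tau+h$. At the wall we use the slope $g'(\tau)$, and continue the top state up to $y=g(\tau+h)$.

**Theorem 6.1.** *For $V\in\mathbb D_\tau(C_0\delta)$, all $\varepsilon$-solutions whose data tend to $V$ in $L^1$ converge, as $\varepsilon\to0$, to the same limit $x\mapsto\mathcal S_{\tau,x}V$. It has the following properties.*

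(i) *$\mathcal S_{\tau,x}$ maps $\mathcal D_\tau$ into $\mathcal D_x$. On these domains, $\mathcal S_{\tau,\tau}=\mathrm{id}$ and $\mathcal S_{x,X}\mathcal S_{\tau,x}=\mathcal S_{\tau,X}$.*

(ii) *$\|\mathcal S_{\tau,x}V-\mathcal S_{\tau,x'}\tilde V\|_{L^1}\le L\|V-\tilde V\|_{L^1}+C|x-x'|$ for all $x,x'\ge\tau$.*

(iii) *Each trajectory is an entropy solution.*

(iv) *For a step function $V$, $\ \|\mathcal S_{\tau,\tau+h}V-R_hV\|_{L^1}=o(h)$. If the wall is straight just after $\tau$, the two coincide for small $h$.*

*Proof.* Approximations exist by Proposition 3.1. By (5.1) they form a Cauchy family, and the limit depends only on $V$. Estimate (5.1) and the Lipschitz bound in $x$ give (ii). The proof of Theorem 3.1 gives (iii).

For invariance, start the algorithm from a step function with $\mathcal F_\tau(V)<C_1\delta$. Restarting it at $x$ resets the generations to zero. It also resolves the error fronts and the mismatch at the wall into waves of total strength $O(\varepsilon)$. Hence, for small $\varepsilon$ and all $x$,
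$$\mathcal F_x(U^\varepsilon(x))\le\mathcal F(x+)+C\varepsilon\le\mathcal F_\tau(V)+C\varepsilon<C_1\delta.\tag{6.1}$$
Invariance follows by closure and (ii). The composition law holds because restrictions of $\varepsilon$-solutions are $\varepsilon$-solutions.

For (iv), cut the rarefaction fans of $R_hV$ finely. This gives an $\varepsilon$-solution on $[\tau,\tau+h]$ for any $\varepsilon$ slightly larger than $\varepsilon_h=\sup_{[\tau,\tau+h)}|g'-g'(\tau)|$. Refining the fans and using (5.1), we get $\|\mathcal S_{\tau,\tau+h}V-R_hV\|_{L^1}\le L\varepsilon_hh$. ∎

Thus $(\tau,V)\mapsto(\tau+h,\mathcal S_{\tau,\tau+h}V)$ is a semigroup in $h$, and the front tracking solution of (1.1)–(1.2) is unique.

The algorithm is local, and all slopes are less than $\Lambda$ in modulus. For two data that agree on $(a,b)$, we may use the same samples there and make the same choices in the trapezoid over $(a,b)$. This gives finite propagation speed:
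$$V=\tilde V\ \text{on }(a,b)\quad\Longrightarrow\quad\mathcal S_{\tau,\tau+h}V=\mathcal S_{\tau,\tau+h}\tilde V\ \text{on }(a+\Lambda h,\,b-\Lambda h).\tag{6.2}$$
Replacing a datum by $U_-$ below $a$ keeps it in $\mathbb D_\tau(C_0\delta)$. So (ii) and (6.2) imply
$$\|\mathcal S_{\tau,\tau+h}V-\mathcal S_{\tau,\tau+h}\tilde V\|_{L^1(y>a+\Lambda h)}\le L\|V-\tilde V\|_{L^1(y>a)}.\tag{6.3}$$
The same truncation, with $a\to-\infty$, extends $\mathcal S$ and (ii) to all data of Theorem 3.1, without integrability at infinity.

## 7. Uniqueness among semigroups and viscosity solutions

We use the following elementary fact twice. If a continuous function has upper right derivative at most $m$ outside a finite set, then it grows at rate at most $m$.

**Theorem 7.1.** *Let $\mathcal R_{\tau,x}:\mathcal D_\tau\to\mathcal D_x$ be continuous in $x$ and uniformly Lipschitz in the datum. If it satisfies (i) and the first assertion of (iv), then $\mathcal R=\mathcal S$.*

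*Proof.* By density, it suffices to consider a step function $V$ with $\mathcal F_\tau(V)<C_1\delta$. Its approximations stay in $\mathcal D_x$ by (6.1). Away from the nodes, Definition 3.1 gives
$$\|U^\varepsilon(x+h)-R_hU^\varepsilon(x)\|_{L^1}\le C\varepsilon h\qquad\text{for small }h.$$
Put $\varphi(x)=\|\mathcal R_{x,X}U^\varepsilon(x)-\mathcal R_{\tau,X}V\|_{L^1}$. If $L'$ is the Lipschitz constant of $\mathcal R$, then
$$|\varphi(x+h)-\varphi(x)|\le L'\|U^\varepsilon(x+h)-\mathcal R_{x,x+h}U^\varepsilon(x)\|_{L^1}.$$
The right side is at most $CL'\varepsilon h+o(h)$ away from the nodes. Thus $\varphi(X)\le CL'\varepsilon(X-\tau)$. (Continuity of $\mathcal R$ is understood jointly in its arguments, as in [CL], so that $\varphi$ is continuous.) Let $\varepsilon\to0$. ∎

Given a profile $V=U(\tau)$ and a point $\xi\le g(\tau)$, define two comparison functions.

- $U^\sharp(h,y)$ is the Riemann solution issuing from $(\tau,\xi)$ when $|y-\xi|\le\Lambda h$, and is $V(y)$ elsewhere. At the wall, the Riemann solution is taken as in $R_h$.
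- For $\xi<g(\tau)$, $U^\flat$ solves $\partial_hU^\flat+A(V(\xi))\,\partial_yU^\flat=0$ with datum $V$.

Put $J_h=(\xi-r+\Lambda h,\ \xi+r-\Lambda h)$, cut off at the wall, and $J=J_0$.

**Definition 7.1.** An $L^1$-continuous curve $U(x)\in\mathcal D_x$, $0\le x\le X$, is a *viscosity solution* if there is $C'$ such that, for all $\tau<X$, all $\xi\le g(\tau)$ and all sufficiently small $r$,
$$\limsup_{h\downarrow0}\frac1h\int_{J_h}|U(\tau+h)-U^\sharp(h)|\,dy\le C'\,TV\big(V;J\setminus\{\xi\}\big),\tag{7.1}$$
$$\limsup_{h\downarrow0}\frac1h\int_{J_h}|U(\tau+h)-U^\flat(h)|\,dy\le C'\,TV(V;J)^2\qquad\text{if }\xi<g(\tau).\tag{7.2}$$

This is the notion of [B1, CL], with the wall made explicit. The proof below is unchanged if one linearizes in $(u,v,p,\rho)$, or requires the interior bounds for all small $h$. Another speed bound in place of $\Lambda$ changes $U^\sharp$ only by $o(h)$ in $L^1$.

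**Theorem 7.2.** *A curve $U$ is a viscosity solution if and only if $U(x)=\mathcal S_{0,x}U(0)$ with $U(0)\in\mathcal D_0$.*

*Proof.* **Trajectories are viscosity solutions.** First let $J$ be any open interval that avoids the wall and the strong shock, and put $\upsilon=TV(V;J)$. Run the algorithm from samples of $V$. No front enters the trapezoid over $J$. So the functional $\mathcal F$ formed only from the fronts inside it is nonincreasing, and it loses the weight of each front that leaves. The total strength on each section, and the oscillation of $U^\varepsilon$ in the trapezoid, are therefore $O(\upsilon)$. In the limit,
$$\int_{J_h}|U(\tau+h)-V|\,dy\le C\upsilon h.\tag{7.3}$$

Let $A_0=A(V(\xi))$ with $\xi\in J$. Each $k$-front in the trapezoid satisfies $|(A_0-\dot y)[U^\varepsilon]|\le C(\upsilon+\varepsilon)|\sigma|$. So $U^\varepsilon_x+A_0U^\varepsilon_y$ has mass $O(\upsilon^2+\varepsilon)$ on each section. Integrating along the characteristics of $A_0$ and letting $\varepsilon\to0$ gives (7.2). If $\xi$ is the position of the strong shock, (7.2) is trivial: its left side is bounded, and $TV(V;J)\ge c_0$.

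For (7.1), apply (7.3) on each side of $\xi$. This handles $|y-\xi|>\Lambda h$. Next, let $V_h$ be $V$ with its values within $2\Lambda h$ of $\xi$ replaced by $V(\xi\pm)$. Then $V_h\in\mathbb D_\tau(C_0\delta)$ and
$$\|V-V_h\|_{L^1}\le Ch\,TV(V;J\setminus\{\xi\}).$$
By locality, $\mathcal S_{\tau,\tau+h}V_h=U^\sharp(h)$ for $|y-\xi|<\Lambda h$. At the wall this holds up to $o(h)$ in $L^1$, by (6.2) and (iv). Now (ii) gives (7.1).

**Viscosity solutions are trajectories.** Fix $\tau$, and put $\tilde U(x)=\mathcal S_{\tau,x}U(\tau)$. At $\tau$, both $U$ and $\tilde U$ satisfy (7.1)–(7.2) with the same comparison functions. Fix $a<\min_{[0,X]}g$ and $\alpha>0$.

Around the wall point and the finitely many jumps of $V$ of size at least $\alpha$, choose intervals for (7.1) whose punctured variations add up to at most $\alpha$. Every other point of $[a,g(\tau)]$ has an interval for (7.2) with variation at most $2\alpha$. Select a finite cover in which no point lies in more than two intervals of the second kind. For small $h$, the corresponding $J_h$ still cover $[a,g(\tau+h))$. Thus
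$$\limsup_{h\downarrow0}\frac1h\|U(\tau+h)-\tilde U(\tau+h)\|_{L^1(y>a)}\le (C+C')\big(\alpha+4\alpha\,TV(V)\big).$$
Since $\alpha$ is arbitrary, the left side is zero.

By (i) and (6.3), the continuous function
$$x\longmapsto\|\mathcal S_{x,X}U(x)-\mathcal S_{0,X}U(0)\|_{L^1(y>a+\Lambda X)}$$
has right derivative zero everywhere. So it vanishes at $x=X$. Letting $a\to-\infty$ gives $U(X)=\mathcal S_{0,X}U(0)$. The same argument applies to every smaller $X$. ∎
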